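# A short proof that nonsingular Poisson suspensions realize all Krieger types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko and Kosloff proved that every countably infinite amenable group has sharply weak mixing nonsingular Poisson suspensions, over free totally dissipative actions, of type $II_\infty$ and of each type $III_\lambda$, $0\le\lambda\le1$. We give a short self-contained proof. One application of Jensen's inequality yields conservativeness with no restriction on the parameters of the construction. The parameters can then be chosen so that each type is identified in a few lines.

## 0. Introduction

The letter $\Gamma$ stands everywhere below for a countably infinite amenable group. If $\Gamma$ acts on an infinite measure space, then it also acts on the countable subsets of that space. When the law of the Poisson point process is quasi-invariant under the latter action, one obtains a nonsingular Poisson suspension. Danilenko, Kosloff and Roy developed the theory of these systems in [DaKoRo1] and showed in [DaKoRo2] that type $III_1$ is generic among them. The other types were realized by Danilenko and Kosloff [DaKo, Theorem 0.1]. This note gives an elementary proof of their theorem. The terminology is recalled in §1.

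**Theorem 0.1.** *Let $\tau$ be one of the Krieger types $II_\infty$ and $III_\lambda$, $0\le\lambda\le1$. Then $\Gamma$ has a free totally dissipative action whose Poisson suspension is nonsingular, sharply weak mixing and of type $\tau$.*

The two corollaries stated in [DaKo] can also be read off from our examples.

**Corollary 0.2.** *For each such $\tau$, a sharply weak mixing action of type $\tau$ can be found in each of the following classes:*

1. *nonsingular Bernoulli $\Gamma$-actions;*
2. *diagonal $\Gamma$-actions on $\bigotimes_{n\ge1}([0,1]^\Gamma,\kappa_n)$, where $\Gamma$ shifts each factor and each $\kappa_n$ is a probability equivalent to $\mathrm{Leb}^\Gamma$.*

Bernoulli actions of amenable groups of type $III_1$ were constructed in [VaWa], of type $III_\lambda$ with $0<\lambda<1$ in [KoSo], and of all types in [BeVa1]. Poisson actions of all types were later obtained by Danilenko [Da] for locally compact groups without property (T). For the same groups, Berendschot and Vaes [BeVa2] prescribe the associated flow among the tail boundary flows of random walks with compound Poisson steps.

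In [DaKo], conservativeness comes from a second moment estimate, which constrains the parameters and is verified type by type. The types are then computed, in [DaKo] and in [Da], by means of restricted infinite products, Moore–Hill products, Skellam distributions and essential values. We need none of these tools, nor the classification of tail boundary flows used in [BeVa1] and [BeVa2].

Our argument runs as follows. We start with an *arbitrary* sequence of positive numbers $\lambda_n$, and multiply an invariant measure by $\lambda_n$ on an almost invariant set $A_n$ of measure $1$. If the sets are invariant enough, Jensen's inequality shows that the suspension and its Maharam extension are conservative. Sharp weak mixing follows. This is done once, in Section 1. Sections 2, 3 and 4 treat the following choices.

| Type | $\lambda_n$ | Reason |
|---|---|---|
| $II_\infty$ | $2^{-n}$ | the invariant density is explicit |
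| $III_0$ | $2^{2^n}$ | a Poisson variable of large mean has almost uniform parity |
| $III_\lambda$, $0<\lambda<1$ | $\lambda,\lambda,\lambda,\dots$ | the Hewitt–Savage zero-one law |
| $III_1$ | $2,3,2,3,\dots$ | the Hewitt–Savage zero-one law |

Several ingredients are borrowed. The shape of the examples comes from [DaKo], with the normalization of [Da]. Prescribing the Poisson parameters first is in the spirit of [BeVa2]. Lemma 1.3 is the mixing case of a theorem of Schmidt and Walters [ScWa]. Its application to infinite products, in Propositions 1.7 and 1.8, follows Danilenko and Lemańczyk [DaLe], who build on [ArIsMa]. The use of characteristic functions in Section 3 and of martingales in Section 4 goes back to the tail boundary viewpoint of [CoWo] (see also [BeVa1, §2.3]).

Apart from textbook probability and the standard description of the types in Fact 1.1, everything needed for Theorem 0.1 is proved below.

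## 1. Preliminaries and the basic construction

All measure spaces are standard and $\sigma$-finite. Identities between measurable functions hold almost everywhere.

**Conservativeness and sharp weak mixing.** Let $S=(S(\gamma))_{\gamma\in\Gamma}$ be a nonsingular action on $(Y,\kappa)$. It is *conservative* if, whenever $\kappa(B)>0$, we have $\kappa(B\cap S(\gamma)B)>0$ for infinitely many $\gamma$. This property passes to factors. For actions that are free mod 0, as our suspensions and their products will be, it is equivalent to the absence of wandering sets of positive measure. A free action is *totally dissipative* if the translates of some measurable set partition the space.

An ergodic action $S$ is *sharply weak mixing* if, for every ergodic conservative nonsingular action $S'$, the diagonal action $S\times S'$ is ergodic provided that it is conservative.

**Maharam extension and Krieger's type.** Put
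$$
c_S(\gamma,y):=\log\frac{d\kappa\circ S(\gamma)}{d\kappa}(y),\qquad \widetilde S(\gamma)(y,t):=\big(S(\gamma)y,\;t+c_S(\gamma,y)\big).
$$
The action $\widetilde S$ on $(Y\times\mathbb R,\kappa\otimes\mathrm{Leb})$ is the *Maharam extension* of $S$. Let $\mathfrak I(\widetilde S)$ be the algebra of $\widetilde S$-invariant functions in $L^\infty(Y\times\mathbb R)$. The translations of $t$ act on this algebra and define the *associated flow* of $S$.

**Fact 1.1** (see [HaOs], [DaSi])**.** *Let $S$ be ergodic and $\kappa$ non-atomic.*

1. *$S$ is of type $II$ if and only if there is a measurable $h:Y\to\mathbb R$ with $c_S(\gamma,\cdot)=h\circ S(\gamma)-h$ for all $\gamma$. Then $e^{-h}\kappa$ is, up to a scalar, the only equivalent invariant $\sigma$-finite measure. The type is $II_\infty$ exactly when this measure is infinite.*
2. *$S$ is of type $III_\lambda$, $0<\lambda<1$, if and only if the associated flow is the translation flow on $\mathbb R/(\log\lambda)\mathbb Z$. It is of type $III_1$ if and only if $\mathfrak I(\widetilde S)$ consists of constants.*
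3. *In all remaining cases $S$ is of type $III_0$.*

**Two lemmata.** The first lemma replaces the moment criteria of [VaWa, Proposition 4.1] and [DaKo, Lemma 1.5]. A two-sided exponential weight on $\mathbb R$ is used for a similar purpose in [Da, Theorem 1.9].

**Lemma 1.2.** *Let $\kappa$ be a probability. If
$$
\sum_{\gamma\in\Gamma}\exp\big(-a\|c_S(\gamma,\cdot)\|_1\big)=\infty\qquad\text{for every }a>0,
$$
then $\widetilde S$, and hence $S$, is conservative.*

*Proof.* Equip $Y\times\mathbb R$ with the probability $p:=\kappa\otimes\frac12e^{-|t|}dt$. The function
$$
\ell_\gamma(y,t):=\log\frac{dp\circ\widetilde S(\gamma)}{dp}(y,t)=c_S(\gamma,y)+|t|-|t+c_S(\gamma,y)|
$$
satisfies $|\ell_\gamma(y,t)|\le2|c_S(\gamma,y)|$. Let $b:=p(B)>0$. By Jensen's inequality,
$$
p(\widetilde S(\gamma)B)=\int_Be^{\ell_\gamma}\,dp\ \ge\ b\exp\Big(-\frac2b\|c_S(\gamma,\cdot)\|_1\Big).
$$
Hence $\sum_\gamma p(\widetilde S(\gamma)B)=\infty$.

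Let $K:=\{\gamma\mid p(B\cap\widetilde S(\gamma)B)>0\}$. The set $\widetilde S(\gamma)B\cap\widetilde S(\gamma')B$ is null unless $\gamma^{-1}\gamma'\in K$. So almost every point lies in at most $\#K$ of the sets $\widetilde S(\gamma)B$, and the above sum is at most $\#K$. Thus $K$ is infinite. ∎

We include the usual proof of the second lemma (cf. [ScWa, Theorem 2.3] and [Da, Proposition 1.6]).

**Lemma 1.3.** *Let $M$ be a mixing probability preserving action on $(Z,\eta)$, and let $S$ be a conservative action on $(Y,\kappa)$. Then every $(M\times S)$-invariant $\Phi\in L^\infty(Z\times Y)$ depends only on the second coordinate.*

*Proof.* Let $U(\gamma)v:=v\circ M(\gamma)^{-1}$ for $v$ in the separable space $L^2_0(Z,\eta)$ of functions of mean zero. Put
$$
\phi(y):=\Phi(\cdot,y)-\int\Phi(\cdot,y)\,d\eta\in L_0^2(Z,\eta).
$$
Then $\phi(S(\gamma)y)=U(\gamma)\phi(y)$. Take $v$ in the essential range of $\phi$ and $\epsilon>0$. The set $B:=\{y\mid\|\phi(y)-v\|<\epsilon\}$ has positive measure. For infinitely many $\gamma$, a set of points $y\in B$ of positive measure satisfies $S(\gamma)y\in B$, and therefore $\|U(\gamma)v-v\|<2\epsilon$. By mixing, $\|U(\gamma)v-v\|\to\sqrt2\|v\|$ as $\gamma\to\infty$. Since $\epsilon$ is arbitrary, $v=0$. Hence $\phi=0$. ∎

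**Nonsingular Poisson suspensions.** For a non-atomic measure $\mu$ on $X$, let $(X^*,\mu^*)$ be the Poisson point process of intensity $\mu$. We regard $\omega\in X^*$ as a countable subset of $X$. Its intersections with disjoint sets are independent, and $\#(\omega\cap A)$ is Poisson distributed with mean $\mu(A)$ if $\mu(A)<\infty$.

The *Poisson suspension* $T_*$ of a nonsingular action $T$ on $(X,\mu)$ is given by $T(\gamma)_*\omega:=T(\gamma)(\omega)$. We have $\mu^*\circ T(\gamma)_*=(\mu\circ T(\gamma))^*$. As in [DaKo], we require that $\frac{d\mu\circ T(\gamma)}{d\mu}-1\in L^1(\mu)$ for all $\gamma$. Nonsingularity of our suspensions will come from the following elementary formula.

**Fact 1.4.** *Let $\mu'=g\mu$, where $g>0$ and $g=1$ outside a set $D$ with $\mu(D),\mu'(D)<\infty$. Then $(\mu')^*\sim\mu^*$ and
$$
\frac{d(\mu')^*}{d\mu^*}(\omega)=e^{\mu(D)-\mu'(D)}\prod_{x\in\omega\cap D}g(x).
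$$*

*Proof.* Under both measures, $\omega\setminus D$ has the same law and is independent of $\omega\cap D$. The $\mu^*$-law of $\omega\cap D$ is the image of $e^{-\mu(D)}\sum_{k\ge0}\frac1{k!}(\mu\restriction D)^{\otimes k}$ under $(x_1,\dots,x_k)\mapsto\{x_1,\dots,x_k\}$. The same holds for $\mu'$, and the formula follows. ∎

**The construction.** Let $(\lambda_n)_{n\ge1}$ be any sequence of positive reals. Put
$$
w_n:=(1+\lambda_n)(1+|\log\lambda_n|),\qquad C_n:=1+w_1+\dots+w_n.
$$
Since $\Gamma$ is infinite, it is the union of finite sets $K_1\subset K_2\subset\cdots$ with $\#K_n\ge e^{nC_n}$. Since $\Gamma$ is amenable, there are nonempty finite sets $F_n\subset\Gamma$ with
$$
\delta_n(\gamma):=\frac{\#(\gamma F_n\setminus F_n)}{\#F_n}\le\frac{2^{-n}}{w_n}\qquad\text{for all }\gamma\in K_n.
$$
Using this bound for $n>m$ and the trivial bound $\delta_n\le1$ for $n\le m$, we get
$$
\sum_{n=1}^\infty w_n\delta_n(\gamma)\le C_m\qquad\text{for all }\gamma\in K_m.\tag{1-1}
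$$

Take disjoint intervals $J_n\subset\mathbb R$ of length $1/\#F_n$. Set
$$
J:=\bigsqcup_nJ_n,\qquad X:=\Gamma\times J,\qquad T(\gamma)(r,s):=(\gamma r,s).
$$
The action $T$ is free and totally dissipative. It preserves the product $\nu$ of the counting measure and the Lebesgue measure. The sets $A_n:=F_n\times J_n$ are disjoint, and $\nu(A_n)=1$. We define
$$
\mu:=f\nu,\qquad\text{where }f:=\lambda_n\text{ on }A_n\text{ and }f:=1\text{ outside }\bigcup_nA_n.
$$
This measure is infinite, $\sigma$-finite and non-atomic. Almost every $\omega\in X^*$ is nonempty and meets each $T$-orbit at most once, so $T_*$ is free mod 0.

We write $\mathbb E$ for the integral with respect to $\mu^*$, and put
$$
N_n(\omega):=\#(\omega\cap A_n),\qquad h_n:=\sum_{k=1}^nN_k\log\lambda_k.
$$
The variables $N_n$ are independent and Poisson distributed with means $\lambda_n$. In particular,
$$
\mathbb E\,z^{N_n}=e^{\lambda_n(z-1)}.\tag{1-2}
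$$

**Lemma 1.5.** *For each $\gamma\in\Gamma$, we have $\frac{d\mu\circ T(\gamma)}{d\mu}-1\in L^1(\mu)$, and $T(\gamma)_*$ is $\mu^*$-nonsingular. The cocycle $c:=c_{T_*}$ is given by
$$
c(\gamma,\omega)=\sum_{n=1}^\infty\big(N_n(T(\gamma)_*\omega)-N_n(\omega)\big)\log\lambda_n,\tag{1-3}
$$
where almost surely only finitely many terms are nonzero. Moreover, $\|c(\gamma,\cdot)\|_1\le C_m$ for $\gamma\in K_m$.*

*Proof.* Let $\gamma\in K_m$. The function $g:=\frac{d\mu\circ T(\gamma)}{d\mu}=\frac{f\circ T(\gamma)}f$ satisfies
$$
\log g=\sum_n\big(1_{A_n}\circ T(\gamma)-1_{A_n}\big)\log\lambda_n.
$$
It equals $1$ outside the union $D$ of the disjoint sets $D_n:=A_n\triangle T(\gamma)^{-1}A_n$.

Each of the two halves of $D_n$ has $\nu$-measure $\delta_n(\gamma)$. The pair $(f,f\circ T(\gamma))$ equals $(\lambda_n,1)$ on one half and $(1,\lambda_n)$ on the other. Hence
$$
\mu(D_n)=(\mu\circ T(\gamma))(D_n)=(1+\lambda_n)\delta_n(\gamma).
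$$
By (1-1), $\mu(D)=(\mu\circ T(\gamma))(D)<\infty$. So $g-1\in L^1(\mu)$, and Fact 1.4 gives nonsingularity together with
$$
c(\gamma,\omega)=\sum_{x\in\omega\cap D}\log g(x).
$$
This is (1-3), and $\omega\cap D$ is almost surely finite. Finally, by (1-1) again,
$$
\|c(\gamma,\cdot)\|_1\le\sum_n|\log\lambda_n|\,\mu(D_n)\le C_m.\qquad∎
$$

**Corollary 1.6.** *The actions $T_*$ and $\widetilde{T_*}$ are conservative.*

*Proof.* For each $a>0$,
$$
\sum_{\gamma\in K_m}\exp\big(-a\|c(\gamma,\cdot)\|_1\big)\ge e^{(m-a)C_m}\to\infty\qquad\text{as }m\to\infty.
$$
Apply Lemma 1.2. ∎

**Product structure of the suspension.** Let $\mu_n$ and $\nu_n$ be the restrictions of $\mu$ and $\nu$ to the invariant set $X_n:=\Gamma\times J_n$. The coordinates $\omega_n:=\omega\cap X_n$ identify $(X^*,\mu^*)$ with $\bigotimes_n(X_n^*,\mu_n^*)$, and $T_*$ acts coordinatewise. Note that $N_n$ depends only on $\omega_n$. We write $\omega_{>n}:=(\omega_{n+1},\omega_{n+2},\dots)$.

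Denote by $M_n$ the action of $\Gamma$ on $X_1^*\times\dots\times X_n^*$. By Fact 1.4, $\mu_k^*\sim\nu_k^*$ for each $k$, so on these finitely many coordinates we may use the measure $\nu_1^*\otimes\dots\otimes\nu_n^*$. Under this measure, the configurations in the layers $\{r\}\times(J_1\cup\dots\cup J_n)$, $r\in\Gamma$, are independent and identically distributed, and $M_n$ shifts them. Thus $M_n$ is a probability preserving Bernoulli shift. In particular, it is mixing.

**Proposition 1.7.** *If $S$ is an ergodic nonsingular action on $(Y,\kappa)$ and $T_*\times S$ is conservative, then $T_*\times S$ is ergodic. Consequently, $T_*$ is sharply weak mixing.*

*Proof.* Let $\Phi\in L^\infty(X^*\times Y)$ be invariant. For each $n$, the action $T_*\times S$ is the product of $M_n$ with an action on the variables $(\omega_{>n},y)$. The latter action is conservative, being a factor of $T_*\times S$. By Lemma 1.3, $\Phi$ does not depend on $\omega_1,\dots,\omega_n$.

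By Kolmogorov's zero-one law, $\Phi(\cdot,y)$ is constant for a.e. $y$. So $\Phi$ is an $S$-invariant function of $y$, and hence a constant. Taking a one-point space $Y$ and using Corollary 1.6, we see that $T_*$ itself is ergodic. ∎

**Proposition 1.8.** *For each $\Phi\in\mathfrak I(\widetilde{T_*})$ and each $n$, there is a bounded Borel function $\Phi_n$ such that
$$
\Phi(\omega,t)=\Phi_n\big(\omega_{>n},\,t-h_n(\omega)\big).
$$*

*Proof.* The substitution $s=t-h_n(\omega)$ preserves $\mu^*\otimes\mathrm{Leb}$. By (1-3), it turns $\widetilde{T_*}(\gamma)$ into
$$
(\omega,s)\mapsto\Big(T(\gamma)_*\omega,\ s+\sum_{k>n}\big(N_k(T(\gamma)_*\omega)-N_k(\omega)\big)\log\lambda_k\Big).
$$
This is the product of $M_n$ with an action on the variables $(\omega_{>n},s)$, which is conservative by Corollary 1.6. Apply Lemma 1.3. ∎

Thus, for every sequence $(\lambda_n)$, the action $T_*$ is a sharply weak mixing nonsingular Poisson suspension of a free totally dissipative action. Only its type remains to be found.

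Corollary 0.2 will follow from the same examples. Cutting $\omega$ along the layers $\{r\}\times J$ identifies $T_*$ with the shift on $(J^*)^\Gamma$ and $\mu^*$ with a product measure, which gives (1). For (2), each $(X_n^*,\nu_n^*)$ carries a Bernoulli shift whose base is not purely atomic and so has infinite entropy. By [OrWe], all Bernoulli $\Gamma$-shifts of infinite entropy are isomorphic. We take $\kappa_n$ to be the image of $\mu_n^*$ under an isomorphism with the shift on $([0,1],\mathrm{Leb})^\Gamma$.

## 2. Suspensions of type $II_\infty$

**Theorem 2.1.** *If $\lambda_n=2^{-n}$ for all $n$, then $T_*$ is of type $II_\infty$.*

*Proof.* Since $\mathbb E\sum_nN_n=1$, almost surely only finitely many $N_n$ are nonzero. So $h:=\sum_nN_n\log\lambda_n$ is finite, and (1-3) reads $c(\gamma,\cdot)=h\circ T(\gamma)_*-h$. As $h\le h_n$, independence and (1-2) give
$$
\mathbb E\,e^{-h}\ge\prod_{k=1}^n\mathbb E\,\lambda_k^{-N_k}=\prod_{k=1}^ne^{1-\lambda_k}\ge e^{n-1}
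$$
for every $n$. Hence the invariant measure $e^{-h}\mu^*$ is infinite, and Fact 1.1(1) applies. ∎

## 3. Suspensions of type $III_0$

**Theorem 3.1.** *If $\lambda_n=2^{2^n}$ for all $n$, then $T_*$ is of type $III_0$.*

*Proof.* Put $s_n:=\log\lambda_n$. Then $s_n\to\infty$, and $s_k\in s_n\mathbb Z$ for $k\ge n$.

*Step 1: $T_*$ is not of type $III_\lambda$ with $0<\lambda\le1$.* By (1-3),
$$
c(\gamma,\cdot)\equiv h_n\circ T(\gamma)_*-h_n\pmod{s_n\mathbb Z}.
$$
Hence the function $\exp\big(2\pi i(t-h_n(\omega))/s_n\big)$ belongs to $\mathfrak I(\widetilde{T_*})$. Translating $t$ by $q\ne0$ multiplies this function by $e^{2\pi iq/s_n}$, which differs from $1$ for large $n$. So no nonzero translation acts trivially on $\mathfrak I(\widetilde{T_*})$. This excludes the flows in Fact 1.1(2).

*Step 2: $T_*$ is not of type $II$.* Suppose that $c(\gamma,\cdot)=h\circ T(\gamma)_*-h$ for some measurable $h:X^*\to\mathbb R$ and all $\gamma$. Then $\arctan(t-h(\omega))$ belongs to $\mathfrak I(\widetilde{T_*})$. By Proposition 1.8, $\arctan(s+h_n(\omega)-h(\omega))$ is a function of $(\omega_{>n},s)$. Thus $h-h_n$ depends only on $\omega_{>n}$.

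For $n\ge2$, it follows that $h-s_nN_n=h_{n-1}+(h-h_n)$ is independent of $N_n$. By (1-2),
$$
\big|\mathbb E\,e^{\pi ih/s_n}\big|\le\big|\mathbb E\,(-1)^{N_n}\big|=e^{-2\lambda_n}.
$$
As $n\to\infty$, the right-hand side tends to $0$, while the left-hand side tends to $1$ by dominated convergence. This is a contradiction.

By Fact 1.1(3), the type is $III_0$. ∎

## 4. Suspensions of type $III_\lambda$ with $0<\lambda\le1$

We use the Hewitt–Savage zero-one law [HeSa]: a measurable function of an i.i.d. sequence that is unchanged by every permutation of finitely many terms is almost surely constant. The argument is the classical derivation of the Choquet–Deny theorem from this law.

**Theorem 4.1.** *Let $a,b>0$, and let $\lambda_{2n-1}=a$ and $\lambda_{2n}=b$ for all $n$. Let $H$ be the closed subgroup of $\mathbb R$ generated by $\log a$ and $\log b$. Then the associated flow of $T_*$ is the translation flow on $\mathbb R/H$. In particular, $T_*$ is of type $III_\lambda$ if $a=b=\lambda\in(0,1)$, and of type $III_1$ if $a=2$ and $b=3$.*

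*Proof.* We show that $\mathfrak I(\widetilde{T_*})$ consists exactly of the bounded $H$-periodic functions of $t$. These functions are invariant because $c$ takes its values in $H$, by (1-3).

Conversely, let $\Phi\in\mathfrak I(\widetilde{T_*})$ be real valued, and take $\Phi_n$ from Proposition 1.8. Put $u_n(s):=\mathbb E\,\Phi_n(\omega_{>n},s)$. By Fubini's theorem and independence, for a.e. $t$ and all $n$,
$$
\mathbb E\big(\Phi(\cdot,t)\mid\omega_1,\dots,\omega_n\big)=u_n(t-h_n).\tag{4-1}
$$
For such $t$, the martingale convergence theorem gives
$$
\Phi(\cdot,t)=\limsup_{n\to\infty}u_{2n}(t-h_{2n})\qquad\text{almost surely.}
$$
The right-hand side is a function of the i.i.d. pairs $(N_{2k-1},N_{2k})$, $k\ge1$. Permuting the first $m$ pairs does not change $h_{2n}$ for $n\ge m$. By the Hewitt–Savage law, $\Phi(\omega,t)=u(t)$ for some $u\in L^\infty(\mathbb R)$.

Now (4-1) with $n=2$ reads
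$$
u(t)=u_2(t-N_1\log a-N_2\log b).
$$
The pair $(N_1,N_2)$ takes each of the values $(0,0)$, $(1,0)$ and $(0,1)$ with positive probability. Therefore $u=u_2$, and both $\log a$ and $\log b$ are periods of $u$. The periods of an element of $L^\infty(\mathbb R)$ form a closed group, so $u$ is $H$-periodic.

Finally, $H=(\log\lambda)\mathbb Z$ if $a=b=\lambda$, and $H=\mathbb R$ if $a=2$ and $b=3$. Fact 1.1(2) gives the types. ∎

Theorem 0.1 now follows from Lemma 1.5, Proposition 1.7 and Theorems 2.1, 3.1 and 4.1.

## References

[ArIsMa] Y. Arano, Y. Isono and A. Marrakchi, *Ergodic theory of affine isometric actions on Hilbert spaces*, Geom. Funct. Anal. **31** (2021); arXiv:1911.04272.

[BeVa1] T. Berendschot and S. Vaes, *Nonsingular Bernoulli actions of arbitrary Krieger type*, Anal. PDE **15** (2022); arXiv:2005.06309.

[BeVa2] T. Berendschot and S. Vaes, *Bernoulli actions of type $III_0$ with prescribed associated flow*, J. Inst. Math. Jussieu **23** (2024); arXiv:2106.02471.

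[CoWo] A. Connes and E. J. Woods, *Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks*, Pacific J. Math. **137** (1989), 225–243.

[Da] A. I. Danilenko, *Krieger's type for ergodic nonsingular Poisson actions of non-(T) locally compact groups*, Ergodic Theory Dynam. Systems **43** (2023); arXiv:2105.06164.

[DaKo] A. I. Danilenko and Z. Kosloff, *Krieger's type of nonsingular Poisson suspensions and IDPFT systems*, Proc. Amer. Math. Soc. **150** (2022); arXiv:2010.00405.

[DaKoRo1] A. I. Danilenko, Z. Kosloff and E. Roy, *Nonsingular Poisson suspensions*, J. Anal. Math. **146** (2022); arXiv:2002.02207.

[DaKoRo2] A. I. Danilenko, Z. Kosloff and E. Roy, *Generic nonsingular Poisson suspension is of type $III_1$*, Ergodic Theory Dynam. Systems **42** (2022); arXiv:2002.05094.

[DaLe] A. I. Danilenko and M. Lemańczyk, *Ergodic cocycles of IDPFT systems and nonsingular Gaussian actions*, Ergodic Theory Dynam. Systems **42** (2022); arXiv:2006.08567.

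[DaSi] A. I. Danilenko and C. E. Silva, *Ergodic theory: nonsingular transformations*, Encyclopedia of Complexity and Systems Science, Springer; arXiv:0803.2424.

[HaOs] T. Hamachi and M. Osikawa, *Ergodic groups of automorphisms and Krieger's theorems*, Seminar on Mathematical Sciences 3, Keio University, 1981.

[HeSa] E. Hewitt and L. J. Savage, *Symmetric measures on Cartesian products*, Trans. Amer. Math. Soc. **80** (1955), 470–501.

[KoSo] Z. Kosloff and T. Soo, *The orbital equivalence of Bernoulli actions and their Sinai factors*, J. Mod. Dyn. **17** (2021); arXiv:2005.02812.

[OrWe] D. Ornstein and B. Weiss, *Entropy and isomorphism theorems for actions of amenable groups*, J. Analyse Math. **48** (1987), 1–141.

[ScWa] K. Schmidt and P. Walters, *Mildly mixing actions of locally compact groups*, Proc. London Math. Soc. (3) **45** (1982), 506–518.

[VaWa] S. Vaes and J. Wahl, *Bernoulli actions of type $III_1$ and $L^2$-cohomology*, Geom. Funct. Anal. **28** (2018); arXiv:1705.00439.
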